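# On the Well-Posedness of Frictionless Sliding Interfaces in Nonlinear Elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two hyperelastic solids that slide without friction along a free interface, at finite strain and without viscosity or higher-gradient regularization. We prove local existence, uniqueness and continuous dependence for smooth data in every dimension $d\ge2$, provided the slip is below a critical speed. The materials may be anisotropic, inhomogeneous and prestressed, and the interface may be curved. For $d\ge3$ the condition on the slip is sharp. The proof relies on a partial hodograph transform and a pseudodifferential form of secondary symmetrization.

## 1. Introduction

A frictionless sliding interface is a free surface along which two solids stay in contact, exchange only normal forces, and move with different tangential velocities. It is the basic model of lubricated contact at large deformation, and the counterpart for solids of a vortex sheet.

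Let $\mathcal D$ be a bounded smooth domain in $\mathbb R^d$ or $\mathbb T^{d-1}\times\mathbb R$, with $d\ge2$ and boundary $\Gamma$. A smooth closed hypersurface $\Sigma\subset\mathcal D$ separates $\mathcal D$ into two bodies $\Omega^\pm$, and its unit normal $\nu$ points into $\Omega^+$. Each body has a smooth density $\rho^\pm(X)>0$ and a smooth stored energy $W^\pm(X,F)$, defined for $X\in\overline{\Omega^\pm}$ and $\det F>0$. The Piola stress is $S=\partial_FW$ and the Cauchy stress is $\mathbf T=SF^\top/\det F$. The motions $\eta^\pm(t,X)$ solve

$$
\begin{cases}
\rho^\pm\partial_t^2\eta^\pm=\operatorname{Div}S^\pm(X,\nabla\eta^\pm)&\text{in }[0,T]\times\Omega^\pm,\\
\eta^+(t,\Sigma)=\eta^-(t,\Sigma)=:\Sigma(t),\\
\mathbf T^+n=\mathbf T^-n=-pn&\text{on }\Sigma(t),\\
\eta=h&\text{on }[0,T]\times\Gamma,\\
(\eta,\partial_t\eta)|_{t=0}=(\eta_0,v_0).
\end{cases}\tag{1.1}
$$

Here $n$ is the unit normal of $\Sigma(t)$, the contact pressure $p$ is unknown, and $h$ is a given smooth motion of the outer boundary.

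- The second line equates two sets. Particles that touch at one time are in general apart at later times.
- The third line says that the tractions balance and have no shear part. If $p>0$ initially, then for a short time a solution also solves the unilateral (Signorini) contact problem.

Since $W$ may depend on $X$ and need not be stress-free at $F=I$, we take the initial configuration as reference. Thus $\eta_0=\mathrm{id}$ and $h(0,\cdot)=\mathrm{id}$. We assume the usual hyperbolicity condition

$$\partial_F^2W^\pm(X,I)[w\otimes\xi,w\otimes\xi]>0\qquad\text{for }X\in\overline{\Omega^\pm},\ w,\xi\neq0.\tag{1.2}$$

Smooth data are called *compatible* if some smooth pair $\eta^\pm$ with these data satisfies (1.1) up to errors that vanish to infinite order at $t=0$. In this definition the surfaces $\eta^\pm(t,\Sigma)$ and their tractions are compared at points with the same projection onto $\Sigma$. Compatibility is necessary for a smooth solution, and it restricts only the Taylor series of the data along $\Sigma\cup\Gamma$.

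### 1.1. Reformulation in fixed domains

#### 1.1.1. A partial hodograph transform

On a fixed collar of $\Sigma$, let $r$ be the signed distance, positive in $\Omega^+$, and let $\pi$ be the projection onto $\Sigma$. Put $\nu=\nabla r$ and $\Pi=I-\nu\otimes\nu$. The map
$$R(y,w):=\pi(y+w)+r(y)\,\nu(y+w)$$
satisfies $r(R(y,w))=r(y)$, $R(y,0)=y$ and $\partial_wR(y,0)=\Pi$.

Let $\chi=\chi(r)\in[0,1]$ be a cut-off supported in $|r|<\delta$ and equal to $1$ near $\Sigma$, and put $P=\chi\Pi$. The width $\delta$ is fixed in Proposition 3.4. Extend $h$ smoothly to $\overline{\mathcal D}$, with $h=y$ on the collar and at $t=0$. We describe each motion by an unknown $u^\pm(t,y)\in\mathbb R^d$ through

$$\Phi=h+(I-P)u,\qquad \Xi=R(y,-Pu),\qquad \eta(t,\Xi(t,y))=\Phi(t,y),\tag{1.3}$$

with $\Xi=y$ outside the collar. If $u(t)$ is small in $C^1$, then $\Xi(t)$ is a diffeomorphism of $\overline{\Omega^\pm}$, and $\eta^\pm(t,\Sigma)$ is the normal graph of $\nu\cdot u^\pm$ over $\Sigma$. The second and fourth lines of (1.1) therefore become a *linear* constraint:
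$$u(t)\in\mathcal V:=\{\phi\in H^1(\Omega^+\cup\Omega^-;\mathbb R^d):\ [\![\nu\cdot\phi]\!]=0\text{ on }\Sigma,\ \phi=0\text{ on }\Gamma\},$$
where $[\![f]\!]=f^+-f^-$.

With $F=\nabla\Phi(\nabla\Xi)^{-1}$, the Lagrangian becomes

$$L(t,y,u,\partial u)=\det\nabla\Xi\,\Big(\tfrac12\rho(\Xi)|\partial_t\Phi-F\partial_t\Xi|^2-W(\Xi,F)\Big).\tag{1.4}$$

Write $L^\alpha=\partial L/\partial(\partial_\alpha u)$. For a pair of vectors $g^\pm$ on $\Sigma$, let $\mathcal Bg=(\Pi g^+,\Pi g^-,[\![\nu\cdot g]\!])$. Lemma 3.1 shows that (1.1) is equivalent to

$$\partial_\alpha L^\alpha=L_u\ \text{ in }\Omega^\pm,\qquad \mathcal B(\nu_iL^i)=0\ \text{ on }\Sigma,\qquad u(t)\in\mathcal V.\tag{1.5}$$

#### 1.1.2. The stability condition

A *planar state* with normal $\nu$ consists of densities $\rho^\pm>0$, velocities $v^\pm\perp\nu$, and real symmetric bilinear forms $\mathsf C^\pm$ on $d\times d$ matrices that are positive on matrices of rank one. The data define a planar state at each $y\in\Sigma$, namely

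$$\rho^\pm(y),\qquad v^\pm=\Pi v_0^\pm(y),\qquad \mathsf C^\pm=\partial_F^2\big(W^\pm(y,F)+p(0,y)\det F\big)\big|_{F=I}.\tag{1.6}$$

For $k\perp\nu$ and $\phi,\psi\in H^1(\mathbb R_\pm;\mathbb C^d)$, put $\nabla_k\phi=i\phi\otimes k+\phi'\otimes\nu$ and
$$q^\pm_{k,\omega}(\phi,\psi)=\int_{\mathbb R_\pm}\mathsf C^\pm[\nabla_k\phi,\overline{\nabla_k\psi}]-\rho^\pm\omega^2\,\phi\cdot\bar\psi\ dr.$$
Let $\mathcal H$ be the space of pairs $\phi^\pm\in H^1(\mathbb R_\pm;\mathbb C^d)$ with $\nu\cdot\phi^+(0)=\nu\cdot\phi^-(0)$.

The state is *statically stable* if $q^+_{k,0}+q^-_{k,0}$ is coercive on $\mathcal H$ for all unit $k$. This is the analogue of the coercivity assumed in the traction problem [K]. By Korn's inequality, it holds whenever $\mathsf C^\pm$ are close to tensors that dominate a multiple of $|H+H^\top|^2$.

For a statically stable state and $|k|=1$, the set
$$\mathcal K(k)=\{(\omega^+,\omega^-)\in\mathbb R^2:\ q^+_{k,\omega^+}+q^-_{k,\omega^-}\ge0\text{ on }\mathcal H\}$$
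is a compact convex neighbourhood of $0$, symmetric in each coordinate. The *critical slip speed* is
$$c_*(k):=\max\{\omega^++\omega^-:\ (\omega^+,\omega^-)\in\mathcal K(k)\}>0.$$
We call a state **subcritical** if it is statically stable and

$$\big|[\![v]\!]\cdot k\big|<c_*(k)\qquad\text{for all unit }k\perp\nu.\tag{1.7}$$

### 1.2. Previous results

Local well-posedness in nonlinear elastodynamics is classical for a single body. See [HKM] for the whole space, [DH] for prescribed displacement, and Shibata–Nakamura [SN] and Koch [K] for prescribed traction. Serre [S] studied the link between coercivity and well-posedness for linear boundary value problems of variational type.

For contact at finite strain, Palmer–Healey [PH] treated the static problem and Krömer–Roubíček [KR] the quasistatic one. Češík–Gravina–Kampschulte [CGK] constructed global weak solutions with inertia. These works allow collisions. They use energies that depend on second gradients, and the time-dependent ones also use viscosity.

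In linear elasticity, waves along a frictionless interface were analysed by Achenbach–Epstein [AE], and for anisotropic solids by Barnett–Gavazza–Lothe [BGL]. With Coulomb friction, steady sliding can be linearly ill-posed [R, RR].

Nonlinear existence for interfaces with a velocity jump is known for two-dimensional supersonic vortex sheets [CS], for current-vortex sheets [T2], and for vortex sheets in neo-Hookean elastic fluids [LWZ, CHWWY, CHWY]. In the last group of results, every column of $F$ is tangent to the sheet. Thus $\det F=0$ there and no shear wave crosses the interface, so these results do not apply to two solids. To our knowledge, no local existence theorem for (1.1) was available, even for zero initial slip.

### 1.3. Main results

#### 1.3.1. Well-posedness below the critical speed

**Theorem 1.1 (Local well-posedness).** *Let $(\mathrm{id},v_0)$ be smooth compatible data. Assume (1.2), and assume that the state (1.6) is subcritical at every point of $\Sigma$. Then for some $T>0$ problem (1.1) has a solution $\eta^\pm\in C^\infty([0,T]\times\overline{\Omega^\pm})$, and it is the only $C^2$ solution.*

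*All compatible data $(\tilde\eta_0,\tilde v_0)$ in a $C^\infty$ neighbourhood of $(\mathrm{id},v_0)$ have smooth solutions $\tilde\eta$ on $[0,T]$. These tend to $\eta$ in $C^\infty$ as the data tend to $(\mathrm{id},v_0)$, and*

$$\sup_{[0,T]}\big(\|\tilde\eta-\eta\|_{H^1}+\|\partial_t(\tilde\eta-\eta)\|_{L^2}\big)\le C\big(\|\tilde\eta_0-\mathrm{id}\|_{H^1}+\|\tilde v_0-v_0\|_{L^2}\big).\tag{1.8}$$

#### 1.3.2. Sharpness of the stability condition

The linear problem attached to a planar state is

$$\rho^\pm(\partial_t+v^\pm\cdot\nabla)^2z=\operatorname{div}(\mathsf C^\pm\nabla z),\qquad [\![\nu\cdot z]\!]=0,\qquad \mathcal B\big((\mathsf C\nabla z)\nu\big)=0.\tag{1.9}$$

The state is *violently unstable* if (1.9) has a solution $e^{i(k\cdot y-ct)}\varphi(\nu\cdot y)$ with $|k|=1$, $0\ne\varphi\in\mathcal H$ and $\operatorname{Im}c>0$.

For a statically stable state, let $\hat\omega^\pm>0$ be the largest $\omega$ such that $q^\pm_{k,\omega}\ge0$ on $\{\nu\cdot\phi(0)=0\}$. The *normal impedance* is
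$$\mathfrak N^\pm(\omega)=\min\{q^\pm_{k,\omega}(\phi,\phi):\ \nu\cdot\phi(0)=1\},\qquad|\omega|<\hat\omega^\pm.$$
We call the direction $k$ *regular* if, for both signs,

$$\lim_{\omega\uparrow\hat\omega^\pm}\mathfrak N^\pm(\omega)<0,\qquad \lim_{\omega\uparrow\hat\omega^\pm}(\mathfrak N^\pm)'(\omega)=-\infty.\tag{1.10}$$

Lemma 6.2 shows that (1.10) can fail only in exceptional cases.

**Theorem 1.2 (Sharpness).** *Consider statically stable planar states.*

*(a) A subcritical state is not violently unstable.*

*(b) Let $d\ge3$. If all directions are regular and $|[\![v]\!]\cdot k|>c_*(k)$ for some $k$, the state is violently unstable.*

*(c) Let $d\ge3$. The violently unstable states form an open set that is dense among the states violating (1.7). Hence the subcritical states are exactly those with a neighbourhood free of violent instability.*

**Theorem 1.3 (Nonlinear ill-posedness).** *Let $\mathcal D=\mathbb T^{d-1}\times(-1,1)$ and $\Sigma=\{X_d=0\}$. Let the materials be homogeneous, and let $\bar\eta^\pm=X+tv^\pm$ be a steady sliding solution whose state is statically stable and violently unstable. Fix $m\in\mathbb N$, $T>0$ and $\gamma>\frac12$.*

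*Then there is no constant $C$ such that every $w\in C_c^\infty(\Omega^+\cup\Omega^-)$ with $\|w\|_{H^m}\le1/C$ yields a $C^2$ solution on $[0,T]$, with the compatible data $(\mathrm{id},v^\pm+w)$, that satisfies*

$$\|\eta-\bar\eta\|_{C^1([0,T]\times\overline{\Omega^\pm})}\le C\|w\|_{H^m}^\gamma.\tag{1.11}$$

For a subcritical state, in contrast, Theorem 1.1 and interpolation give (1.11) for every $\gamma<1$, with $T$ small and $m$ large.

**Corollary 1.4 (Isotropic solids).** *Suppose $\mathsf C^\pm[H,H]=\lambda^\pm(\operatorname{tr}H)^2+\frac{\mu^\pm}2|H+H^\top|^2$ with $\mu^\pm>0$ and $\lambda^\pm+\mu^\pm>0$. Then the state is statically stable, all directions are regular, and $c_*$ is a constant with*
$$c_R^++c_R^-\le c_*<c_s^++c_s^-,$$
*where $c_R$ and $c_s$ are the Rayleigh and shear speeds. For identical materials, $c_*=2c_R$.*

**Remark 1.1 (Scope).** Frame indifference is allowed but never used. The perturbations that prove density in Theorem 1.2(c) need not preserve it, whereas part (b) involves no perturbation. We do not treat equality in (1.7), data of finite regularity, or contact regions with an edge.

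**List of notations.**

- $\Omega=\Omega^+\cup\Omega^-$. Regularity up to the boundary is understood on each side separately.
- Greek indices run from $0$ to $d$, with $\partial_0=\partial_t$. Latin indices run from $1$ to $d$. Repeated indices are summed.
- $(\cdot,\cdot)$ is the bilinear $L^2(\Omega)$ pairing.
- $\|z(t)\|_m$ is the sum of the $L^2(\Omega)$ norms of all space-time derivatives of $z$ of order at most $m$.
- A function is *flat* if it vanishes to infinite order at $t=0$. We always take $T\le1$.

## 2. Strategy of the proof

### 2.1. Elimination of the velocity jump

The natural multiplier for (1.9) is the material derivative $(\partial_t+v^\pm\cdot\nabla)z$. It leaves the boundary term
$$\int_\Sigma \big(\nu\cdot(\mathsf C\nabla z)\nu\big)\,([\![v]\!]\cdot\nabla)(\nu\cdot z),$$
which is one derivative too strong for the energy.

The same term occurs for current-vortex sheets. There it is removed by the secondary symmetrization of Friedrichs [F], applied by Trakhinin [T1, T2] and, in nonlinear estimates without loss, by Zhang [Z]. One subtracts from each velocity a multiple of the magnetic field so that the jump disappears. The stability condition is then the positivity of the new energy.

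We use this principle with the multiplier $\partial_t+ic(y,D)$, which is the same tangential operator on both sides. The boundary term vanishes, and the potential part of the new energy is
$$q^+_{k,\,c-v^+\cdot k}+q^-_{k,\,c-v^-\cdot k}.$$
Condition (1.7) provides, for each $k$, a number $c$ that makes this form coercive. We do not require $c$ to be linear in $k$, that is, to come from a velocity field. This freedom lets us reach the whole range (1.7) for arbitrary anisotropic pairs.

### 2.2. The nonlinear problem

In Lagrangian coordinates, the contact condition couples different points of $\Sigma$. The transform (1.3) makes it local and linear while keeping the variational structure. It is a partial hodograph transform of the kind used in [KN, MT].

The linearization at *any* nearby state is then symmetric, with natural boundary conditions. Boundary data lose derivatives, so we conclude with the Nash–Moser theorem.

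### 2.3. Sharpness

In a regular direction, two real interface waves merge when the slip reaches $c_*$ and become complex just above it. If $d\ge3$ and the slip is supercritical, we can rotate $k$ until $[\![v]\!]\cdot k$ is just above $c_*(k)$.

## 3. Variational structure and coercivity

### 3.1. Equivalence of the two formulations

Define $\mathcal G=I-P+F\,\partial_wR(y,-Pu)\,P$.

**Lemma 3.1.** *Let $\bar\eta$ be a smooth pair of motions with $\bar\eta(0)=\mathrm{id}$, and let $T$ be small.*

*(i) $\bar\eta$ is represented through (1.3) by a smooth $\bar u$, with $\bar u(0)=0$ and $\partial_t\bar u(0)=\partial_t(\bar\eta-h)(0)$. Every $\eta$ close to $\bar\eta$ in $C^1$ is represented by a unique $u$ close to $\bar u$. This $u$ is as smooth as $\eta$ and depends continuously on it. The norms of $u-\bar u$ and $\eta-\bar\eta$ are comparable, both in $C^1$ and in $\|\cdot\|_1$.*

*(ii) For such $\eta\in C^2$, with $j^\pm$ the area element of $\Phi^\pm|_\Sigma$,*

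$$\partial_\alpha L^\alpha-L_u=\det\nabla\Xi\ \mathcal G^\top(\rho\,\partial_t^2\eta-\operatorname{Div}S)\circ\Xi,\qquad \nu_iL^i\big|_\Sigma=-j\,\mathcal G^\top(\mathbf Tn)\circ\Phi.\tag{3.1}$$

*Consequently (1.1) is equivalent to (1.5). If $\eta$ is smooth and solves (1.1) up to flat errors, then $u$ solves (1.5) up to flat errors.*

*Proof.* The relation $\Phi-\eta(t,\Xi)=0$ is a pointwise equation for $u(t,y)$. Its derivative in $u$ is $\mathcal G$, which equals $I$ at $t=0$, $u=0$. The implicit function theorem gives the representation. Moreover,
$$(\eta-\bar\eta)(t,\Xi)=\Phi-\bar\eta(t,\Xi)=\bar{\mathcal G}(t,y,u)(u-\bar u)$$
with a fixed smooth invertible matrix function $\bar{\mathcal G}$. This compares the norms and proves (i).

By the change of variables $X=\Xi(t,y)$,
$$\iint L\,dy\,dt=\iint\tfrac12\rho|\partial_t\eta|^2-W(X,\nabla\eta)\ dX\,dt$$
on each side. A variation $\phi$ of $u$ induces the variation $\delta\eta\circ\Xi=\delta\Phi-F\,\delta\Xi=\mathcal G\phi$. Comparing the interior and boundary terms of the two first variations gives (3.1).

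On $\Sigma$, the range of $F\partial_wR$ is tangent to $\eta(t,\Sigma)$, so $\mathcal G^\top n=(n\cdot\nu)\nu$. If $u(t)\in\mathcal V$, then $n$ and $j$ agree on the two sides. Hence $\mathbf T^\pm n$ are the same multiple of $n$ exactly when $\nu_iL^{i,\pm}$ are the same multiple of $\nu$. This is the condition $\mathcal B(\nu_iL^i)=0$. The same argument applies modulo flat functions. ∎

### 3.2. The Hessian of the Lagrangian

Let $a_0^{\alpha\beta}(y)$ be the Hessian of $L$ in $\partial u$ at the initial data. A *minor* is an expression
$$\partial_ez_i\,\partial_{e'}z_l-\partial_ez_l\,\partial_{e'}z_i,$$
where $e,e'$ are space-time directions. It is *tangential* if $e$ and $e'$ are both tangent to $\mathbb R\times\Sigma$.

**Lemma 3.2.** *Let $V=Pv_0$. At every point,*
$$a_0[\partial z,\partial z]=\rho|\partial_tz+V\cdot\nabla z|^2-\partial_F^2W[\nabla z,\nabla z]+\text{a combination of minors}.$$
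*At points of $\Sigma$,*

$$a_0[\partial z,\partial z]=\rho|\partial_tz+v\cdot\nabla z|^2-\mathsf C[\nabla z,\nabla z]+\text{a combination of tangential minors}.\tag{3.2}$$

*Proof.* Keep $t=0$ and $u=0$, and add $\partial z$ to $\partial u$. Put $H=\nabla z$ and $\dot z=\partial_tz+HV$. Then
$$\nabla\Xi=I-PH,\qquad \nabla\Phi=I-PH+H,\qquad \partial_t\Xi=-V-P\partial_tz.$$
Up to cubic terms,
$$F=I+H+HPH,\qquad \partial_t\Phi-F\partial_t\Xi=v_0+\dot z+HP\dot z.$$
Let $\mathsf M=HP-\operatorname{tr}(PH)I$ and $L_0=\frac12\rho|v_0|^2-W(y,I)$. Twice the quadratic part of (1.4) is
$$\rho|\dot z|^2-\partial_F^2W[H,H]+2\rho\,v_0\cdot\mathsf M\dot z-2S:\mathsf MH-L_0\operatorname{tr}(P\mathsf MH).$$
For any direction $e$,
$$(\mathsf M\partial_ez)_i=P_{jl}(\partial_jz_i\,\partial_ez_l-\partial_jz_l\,\partial_ez_i).$$
This proves the first claim.

At a point of $\Sigma$, take $\nu=e_d$. Since $P=\Pi$ and $V\perp\nu$, the only non-tangential minors come from $-2(S\nu)\cdot\mathsf M\partial_dz$. As $S\nu=-p\nu$, this term equals
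$$2p\sum_{j<d}(\partial_jz_d\,\partial_dz_j-\partial_jz_j\,\partial_dz_d).$$
Up to tangential minors, this is $-p\big((\operatorname{tr}H)^2-\operatorname{tr}H^2\big)=-p\det''(I)[H,H]$. Now (3.2) follows from (1.6). ∎

### 3.3. Secondary symmetrization

**Lemma 3.3.** *Under the hypotheses of Theorem 1.1, there is a real symbol $c(y,k)$, smooth on $T^*\Sigma\setminus0$, odd and homogeneous of degree one in $k$, such that*

$$\sum_\pm q^\pm_{k,\,c-v^\pm\cdot k}(\phi^\pm,\phi^\pm)\ge\kappa_0\int_{\mathbb R}|k|^2|\phi|^2+|\phi'|^2\,dr\qquad(\phi\in\mathcal H),\tag{3.3}$$

*with $\kappa_0>0$ independent of $(y,k)$.*

*Proof.* By scaling, take $|k|=1$. Let $I(y,k)$ be the set of $c\in\mathbb R$ for which the left side is coercive.

This set is nonempty. Let $(\omega^+,\omega^-)\in\mathcal K(k)$ realize $c_*$, and put $\theta=[\![v]\!]\cdot k/c_*\in(-1,1)$. For
$$c=v^+\cdot k-\theta\omega^+=v^-\cdot k+\theta\omega^-,$$
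the form equals $\theta^2\sum q^\pm_{k,\omega^\pm}+(1-\theta^2)\sum q^\pm_{k,0}$, which is coercive.

The set $I(y,k)$ is convex, because the form is concave in $c$. Coercivity is an open condition in $(y,k,c)$. Complex conjugation gives $I(y,-k)=-I(y,k)$. A partition of unity on the unit cosphere bundle therefore yields a smooth selection, and its odd part is again a selection. Compactness gives $\kappa_0$. ∎

Let $\Lambda$ be a classical pseudodifferential operator on $\Sigma$ with principal symbol $ic$. Since $c$ is odd, we may take $\Lambda$ to preserve real functions. We identify the collar with a product, let $\Lambda$ act on each level set of $r$, and define
$$B_0=\chi\Lambda,\qquad Bz=\chi\big(\nu\,\Lambda(\nu\cdot z)+\Pi\Lambda(\Pi z)\big),\qquad Yz=(-Bz,\nabla z).$$

Let $\Psi^0$ consist of sums of a smooth matrix multiplier and a smooth $r$-dependent family of zero-order operators on $\Sigma$, supported in the collar. Put $\Psi^1=\Psi^0+\sum_j\Psi^0\partial_j$. The symbol of $B_0$ is scalar and imaginary, so for $K\in\Psi^0$,

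$$B-B_0,\ \ B_0+B_0^*,\ \ [B_0,K]\in\Psi^0,\qquad B_0,\ \ \partial_iK,\ \ [\partial_i,B_0]\in\Psi^1.\tag{3.4}$$

On both sides of $\Sigma$ we have $\nu\cdot Bz=\Lambda(\nu\cdot z)$. Hence $B$ maps $H^2\cap\mathcal V$ into $\mathcal V$, and the group $e^{-tB}$ of Lemma A.1(iii) preserves $\mathcal V$.

**Proposition 3.4 (Coercivity).** *If $\delta$ is small enough, there are $\kappa,C>0$ such that*
$$\mathcal Q(z):=-\int_\Omega a_0[Yz,Yz]\,dy\ge2\kappa\|z\|_{H^1}^2-C\|z\|_{L^2}^2\qquad(z\in\mathcal V).$$

*Proof.* **Step 1: choice of $\delta$.** We claim that, for nonzero real $w$ and $\xi$ and all $y\in\overline{\Omega^\pm}$,

$$\partial_F^2W(y,I)[w\otimes\xi,w\otimes\xi]>\rho\,\chi^2\big(\Pi v_0\cdot\xi-c(\pi y,\xi')\big)^2|w|^2.\tag{3.5}$$

Here $\xi'$ is the $T^*\Sigma$ component of $\xi$ in the product structure.

First let $y\in\Sigma$ and $\xi=k+s\nu$. If $k\ne0$, test (3.3) with $we^{isr}\theta(r/N)$, where $\theta\in C_c^\infty(\mathbb R_\pm\setminus0)$, and let $N\to\infty$. Since $\det''$ vanishes on matrices of rank one, this gives (3.5). If $k=0$, then (3.5) is (1.2).

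By compactness, the inequality with $\chi$ replaced by $1$ persists for $|r|\le\delta$ if $\delta$ is small. Elsewhere $\chi=0$ and (1.2) applies.

**Step 2: freezing the coefficients.** For a partition of unity $\sum\theta_l^2=1$, we have
$$\mathcal Q(z)=\sum_l\mathcal Q(\theta_lz)+O(\|z\|_{H^1}\|z\|_{L^2}).$$
It therefore suffices to treat $z$ supported near one point $y_0$. We use product coordinates if $y_0$ lies in the collar.

By continuity and Lemma A.1(ii), we may replace $a_0$ by $a_0(y_0)$ and $B$ by the Fourier multiplier $i\chi(y_0)c(\pi y_0,D')$. The error is at most $\epsilon\|z\|_{H^1}^2+C_\epsilon\|z\|_{L^2}^2$, with $\epsilon$ as small as we like for small supports. If $y_0\in\Sigma$, we also replace $z$ by $Oz$, where $O(y)$ is orthogonal, $O(y_0)=I$ and $O(y)\nu(y)=\nu(y_0)$. This freezes the constraint, with an error of the same kind.

**Step 3: the frozen form.** The Hermitian form of a minor vanishes when $\partial_e$ and $\partial_{e'}$ both act as multiplication by imaginary numbers.

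If $y_0\notin\Sigma$, extend $z$ by zero and take the Fourier transform in all variables. Lemma 3.2 and (3.5) give the lower bound. If $y_0\in\Sigma$, take the Fourier transform in the tangential variables. By (3.2), the frozen form is the integral in $k$ of the left side of (3.3), which again gives the lower bound. ∎

## 4. The linearized problem

We call coefficients $a^{\alpha\beta}(t,y)=(a^{\beta\alpha})^\top$ *admissible* if $\sup|a(t,y)-a_0(y)|<\epsilon_0$. We fix $\epsilon_0$ so small, decreasing $\kappa$ if needed, that admissible coefficients satisfy

$$a^{00}\ge\kappa,\qquad -\int_\Omega a[Yz,Yz]\ge\kappa\|z\|_{H^1}^2-C\|z\|_{L^2}^2\ \ (z\in\mathcal V),\qquad a^{ij}\mathbf n_i\mathbf n_j\le-\kappa\ \text{ near }\Sigma\cup\Gamma.\tag{4.1}$$

Here $\mathbf n$ is the extended unit normal of $\Sigma\cup\Gamma$. This is possible by Lemma 3.2, Proposition 3.4 and (1.2).

Let $\mathbf a=(a^{\alpha\beta},b^\alpha,e)$, with $a$ admissible and $e$ symmetric. Put
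$$J^\alpha=a^{\alpha\beta}\partial_\beta z+b^\alpha z+f^\alpha,\qquad J=(b^\alpha)^\top\partial_\alpha z+ez+f.$$
We study

$$\partial_\alpha J^\alpha=J\ \text{ in }\Omega,\qquad\mathcal B(\nu_iJ^i)=0\ \text{ on }\Sigma,\qquad z(t)\in\mathcal V.\tag{4.2}$$

The first two conditions are equivalent to

$$\frac d{dt}(J^0,\phi)=(J^\alpha,\partial_\alpha\phi)+(J,\phi)\qquad\text{for all }\phi\in C([0,T];\mathcal V)\cap C^1([0,T];L^2).\tag{4.3}$$

### 4.1. The basic energy estimate

**Proposition 4.1.** *Let $\|\mathbf a\|_{C^1}\le M$, and let $f^\alpha\in C^1$ vanish at $t=0$. Every $C^2$ solution of (4.2) satisfies*
$$\|z(t)\|_1^2\le C(M)\Big(\|z(0)\|_1^2+\int_0^t\sum_\alpha\|f^\alpha\|_1^2+\|f\|_0^2\,d\tau\Big).$$

*Proof.* Put $\mathcal T=\partial_t+B$ and $g^\alpha=b^\alpha z+f^\alpha$. Since $\mathcal Tz(t)\in\mathcal V$, we may take $\phi=\mathcal Tz$ in (4.3). By (3.4),
$$\partial_\alpha\mathcal Tz=(\partial_t+B_0)\partial_\alpha z+O_{L^2}(\|z\|_1).$$
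The operator $aB_0+B_0^*a=[a,B_0]+(B_0+B_0^*)a$ is bounded on $L^2$, by Lemma A.1(i). Therefore
$$\big(a\,\partial z,(\partial_t+B_0)\partial z\big)=\tfrac12\tfrac d{dt}(a\,\partial z,\partial z)+O(\|z\|_1^2).$$
Moving $\partial_t+B_0$ onto $g^\alpha$, we also have
$$\big(g^\alpha,(\partial_t+B_0)\partial_\alpha z\big)=\tfrac d{dt}(g^\alpha,\partial_\alpha z)+O\Big(\sum_\alpha\|g^\alpha\|_1\|z\|_1\Big).$$
Thus the quantity
$$E:=(J^0,\mathcal Tz)-\tfrac12(a\,\partial z,\partial z)-(g^\alpha,\partial_\alpha z)$$
satisfies $E'\le C\big(\|z\|_1^2+\sum\|f^\alpha\|_1^2+\|f\|_0^2\big)$.

Now insert $\partial z=(\mathcal Tz,0)+Yz$. The cross terms cancel, and
$$E=\tfrac12(a^{00}\mathcal Tz,\mathcal Tz)-\tfrac12\int_\Omega a[Yz,Yz]-(g^\alpha,(Yz)_\alpha).$$
By (4.1), for a large $C_1$ the sum $E+C_1(\|z\|_0^2+\sum\|f^\alpha\|_0^2)$ is comparable to $\|z\|_1^2+\sum\|f^\alpha\|_0^2$. Its derivative obeys the same bound as $E'$, and Gronwall's inequality finishes the proof. ∎

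### 4.2. Tangential estimates and recovery of normal derivatives

Let $Z_0=\partial_t$. Let $Z_1,\dots,Z_l$ be smooth vector fields on $\overline{\mathcal D}$ that generate, over $C^\infty$, all fields tangent to $\Sigma\cup\Gamma$. Put
$$\hat Zz=Zz+\chi\,(Z\nu\cdot z)\,\nu.$$
Then $\nu\cdot\hat Zz=Z(\nu\cdot z)$ on $\Sigma$. So $\hat Z$ preserves the smooth elements of $\mathcal V$, and its flow preserves $\mathcal V$.

**Proposition 4.2 (Tame estimate).** *Let $\mathbf a$ be smooth with $\|\mathbf a\|_{C^1}\le M$. Let $z$, $f^\alpha$, $f$ be smooth and flat, and let them satisfy (4.2). Put*
$$A_m=1+\|\mathbf a\|_{C^{m+1}},\qquad \mathsf F_m=\|(f^\alpha,f)\|_{C^m},\qquad N_m=\sup_t\|z(t)\|_m.$$
*Then $N_m\le C(m,M)(\mathsf F_m+A_{m-1}\mathsf F_1)$ for all $m\ge1$.*

*Proof.* The case $m=1$ is Proposition 4.1. For $m\ge1$, put
$$\mathsf R_m=\mathsf F_{m+1}+\sum_{j=1}^mA_{m+1-j}N_j.$$

Replace $\phi$ by $\hat Z\phi$ in (4.3) and integrate by parts along $Z$. No boundary term appears. For $Z_0$, simply differentiate (4.2). In either case, (4.3) holds for $(ZJ^\alpha,ZJ)$ plus linear combinations of the $J^\beta$ and $J$ with fixed smooth coefficients.

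Iterating, each function $\hat Z_{i_1}\cdots\hat Z_{i_j}z$ with $j\le m$ solves (4.2) with the same $a$, with $b=e=0$, and with new flat sources $\tilde f^\alpha,\tilde f$. The terms of $\tilde f^\alpha$ carry at most $m$ derivatives of $z$. By the Leibniz rule,
$$\sum_\alpha\|\tilde f^\alpha\|_1+\|\tilde f\|_0\le C\big(\|z(t)\|_{m+1}+\mathsf R_m\big).$$
Let $\Theta_m(t)$ be the sum of the $\|\cdot\|_1$ norms of these functions. Proposition 4.1 gives
$$\Theta_m(t)^2\le C\int_0^t\|z\|_{m+1}^2\,d\tau+C\,\mathsf R_m^2.$$

Near $\Sigma\cup\Gamma$, the equation expresses $a^{ij}\mathbf n_i\mathbf n_j\,\partial_{\mathbf n}^2z$ through terms with at most one normal derivative. The matrix in front is invertible by (4.1). Differentiate this identity $m-1$ times and induct on the number of normal derivatives. This gives
$$\|z(t)\|_{m+1}\le C(\Theta_m(t)+\mathsf R_m).$$
Gronwall's inequality now yields $N_{m+1}\le C\,\mathsf R_m$.

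Finally, interpolation gives $A_iA_j\le CA_{i+j}$. By induction on $m$ and one more interpolation,
$$N_m\le C\sum_{j=1}^mA_{m-j}\mathsf F_j\le C(\mathsf F_m+A_{m-1}\mathsf F_1).\qquad∎$$

### 4.3. Existence of smooth solutions

**Proposition 4.3.** *For smooth $\mathbf a$ and smooth flat sources, (4.2) has a unique smooth flat solution.*

*Proof.* Uniqueness follows from Proposition 4.1. We may assume $f^0=0$, after moving $\partial_tf^0$ into $f$. Extend the coefficients and sources smoothly to an open interval $I\supset[0,T]$, keeping $a$ admissible and the sources zero for $t<0$.

Let $\mathcal W=L^2_{\rm loc}(I;\mathcal V)\cap H^1_{\rm loc}(I;L^2)$. A *weak solution* is a function $z\in\mathcal W$ that vanishes near the left end of $I$ and satisfies

$$\int_I(J^\alpha,\partial_\alpha\phi)+(J,\phi)\,dt=0\qquad\text{for all compactly supported }\phi\in\mathcal W.\tag{4.4}$$

In Steps 1 and 2 we let the coefficients and sources depend smoothly on a parameter $s\in\mathbb R^n$, with the sources vanishing near the left end of $I$.

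**Step 1: conjugation.** Put $z=e^{-tB}\zeta$ and $\phi=e^{-tB}\psi$. This is an automorphism of $\mathcal W$, and $\mathcal Tz=e^{-tB}\partial_t\zeta$.

Without sources, the integrand of (4.4) is a bounded symmetric form $\mathfrak a(U,U')$ in the variables $U=(\mathcal Tz,z)$ and $U'=(\mathcal T\phi,\phi)$ of $L^2\times\mathcal V$. It is a finite sum of terms $(K\,DU,D'U')$. Here $K(t,s)$ is a smooth family in $\Psi^0$, and $D,D'$ are among the maps $(z_1,z)\mapsto z_1,\ z,\ \partial_iz$.

By (3.4), $DBU=B_0DU+\sum K'D''U$ with $K'\in\Psi^0$, and $KB_0+B_0^*K\in\Psi^0$. So the form
$$\partial_t\mathfrak a-\mathfrak a(B\,\cdot,\cdot)-\mathfrak a(\cdot,B\,\cdot)$$
is of the same type as $\mathfrak a$. It follows that all $(t,s)$-derivatives of $\mathfrak a(e^{-tB}\cdot,e^{-tB}\cdot)$ are bounded forms. In the same way,
$$\ell(\psi):=(f^i,\partial_ie^{-tB}\psi)+(f,e^{-tB}\psi)$$
is smooth in $(t,s)$ with values in $\mathcal V'$.

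Equation (4.4) thus becomes

$$\frac d{dt}\big[\mathfrak m(\partial_t\zeta,\psi)+\mathfrak g(\zeta,\psi)\big]-\mathfrak g(\psi,\partial_t\zeta)+\mathfrak k(\zeta,\psi)=\ell(\psi)\qquad(\psi\in\mathcal V).\tag{4.5}$$

All three forms are smooth in $(t,s)$ in norm, and $\mathfrak g$ is bounded on $\mathcal V\times L^2$. By (4.1), $\mathfrak m$ is symmetric and coercive on $L^2$, and $\mathfrak k$ is symmetric and coercive on $\mathcal V$ up to a multiple of $\|\cdot\|_{L^2}^2$.

**Step 2: Galerkin approximation.** Solve (4.5) with zero initial data in increasing finite-dimensional subspaces of $\mathcal V$ with dense union. Let
$$\mathcal E_m=\sum_{|\gamma|\le m}\|\partial_t\partial_{t,s}^\gamma\zeta\|_{L^2}^2+\|\partial_{t,s}^\gamma\zeta\|_{\mathcal V}^2.$$
For $|\gamma|\le m$, the function $w=\partial^\gamma_{t,s}\zeta$ solves (4.5) with a right side $\ell_1+\ell_2$. The part $\ell_1$ collects the Leibniz terms from the bracket, and $\ell_2$ collects the rest. Each Leibniz term has fewer than $m$ additional derivatives on $\zeta$, so
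$$\|\ell_1\|_{L^2}+\|\partial_t\ell_2\|_{\mathcal V'}\le C(1+\mathcal E_m^{1/2}).$$

Take $\psi=\partial_tw$. The two terms $\mathfrak g(\partial_tw,\partial_tw)$ cancel, and we integrate $\ell_2(\partial_tw)$ by parts in time. This gives
$$\mathcal E_m(t)\le C+C\int^t\mathcal E_m\,d\tau,$$
uniformly in the subspace. A weak limit solves (4.5) and is smooth in $(t,s)$ with values in $\mathcal V$. Hence $z=e^{-tB}\zeta$ is a weak solution, and it is smooth in $s$ with values in $C(I;\mathcal V)$.

**Step 3: uniqueness of weak solutions.** The same construction solves the backward problem for any smooth source $f$ with compact support in time. Let $z$ be a weak solution with zero sources. Use $z$ and the backward solution as test functions for each other. Since the form is symmetric, $\int(f,z)\,dt=0$. Hence $z=0$.

**Step 4: regularity.** Let $\mathcal U_s=e^{s_1\hat Z_{i_1}}\cdots e^{s_n\hat Z_{i_n}}$. Each factor is a time shift, or a diffeomorphism of $\overline{\Omega^\pm}$ followed by an invertible matrix multiplier.

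Change variables in (4.4), transforming $z$ and $\phi$ alike. We find that $\mathcal U_sz$ is a weak solution, on a slightly smaller interval, of a problem of the same form. Its coefficients and sources are smooth in $s$, and it is admissible for small $s$.

By Steps 2 and 3, the map $s\mapsto\mathcal U_sz$ is smooth. Differentiating at $s=0$ shows that every $\hat Z_{i_1}\cdots\hat Z_{i_n}z$ lies in $C([0,T];H^1)$. The equation and the last inequality in (4.1) then give all normal derivatives. So $z$ is smooth. It vanishes for $t<0$, and is therefore flat. ∎

## 5. Proof of Theorem 1.1

**Step 1: an approximate solution.** By compatibility and Lemma 3.1, there is a smooth $u^a$ with the correct data that solves (1.5) up to flat errors. Subtracting fixed linear extensions of the flat traces $[\![\nu\cdot u^a]\!]$ and $u^a|_\Gamma$, we arrange that $u^a(t)\in\mathcal V$.

Let $\mathscr E$ be the space of smooth $u$ on $[0,T]\times\overline{\Omega^\pm}$ with $u(t)\in\mathcal V$, and let $\mathscr E_0$ be its subspace of flat functions. Define
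$$\mathscr P(u)=\big(\partial_\alpha L^\alpha-L_u,\ \mathcal B(\nu_iL^i)\big).$$
Let $\mathscr F_0$ be the space of smooth flat pairs of interior and boundary data. Then $\mathscr P(u^a)\in\mathscr F_0$.

These three spaces are tame for the $C^m$ gradings. Indeed, Seeley's extension operator and the trace correction above exhibit them as tame direct summands of spaces of smooth sections over closed manifolds.

Fix $T$ small and a convex $C^2$ neighbourhood $\mathscr U\subset\mathscr E$ of $u^a$ on which the Hessian of $L$ in $\partial u$ is admissible.

**Step 2: inverting the linearization.** Let $u\in\mathscr U$ and $(f_*,g)\in\mathscr F_0$, with $g=(g^+,g^-,g^\nu)$. The equation $\mathscr P'(u)z=(f_*,g)$ is (4.2), where $\mathbf a$ is the Hessian of $L$ in $(\partial u,u)$ and
$$f^0=0,\qquad f^{i,\pm}=-\chi\,\nu_i\,\big(g^\pm\pm\tfrac12g^\nu\nu\big)\circ\pi,\qquad f=f_*+\partial_if^i.$$
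By Propositions 4.2 and 4.3 and Sobolev embedding, $\mathscr P'(u):\mathscr E_0\to\mathscr F_0$ is invertible with tame bounds. The inverse is continuous in $u$, by the identity
$$\mathscr P'(u)^{-1}-\mathscr P'(\tilde u)^{-1}=\mathscr P'(u)^{-1}\big(\mathscr P'(\tilde u)-\mathscr P'(u)\big)\mathscr P'(\tilde u)^{-1}.$$

**Step 3: existence and continuity.** The map
$$\mathscr N(\bar u,z)=\big(\bar u,\ \mathscr P(\bar u+z)-\mathscr P(\bar u)\big)$$
is smooth and tame from a neighbourhood of $(u^a,0)$ in $\mathscr E\times\mathscr E_0$ to $\mathscr E\times\mathscr F_0$. Its derivative is triangular, with diagonal entries the identity and $\mathscr P'(\bar u+z)$. By Theorem A.2, $\mathscr N$ has a continuous inverse near $(u^a,0)$.

Let $\theta\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$. Since $\mathscr P(u^a)$ is flat, $\theta(t/\tau)\mathscr P(u^a)\to0$ in $C^\infty$ as $\tau\to0$. For a small fixed $\tau$ we can therefore solve
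$$\mathscr N(u^a,z)=\big(u^a,-\theta(t/\tau)\mathscr P(u^a)\big).$$
Then $u=u^a+z$ satisfies $\mathscr P(u)=0$ on $[0,\tau]$. By Lemma 3.1, it gives a smooth solution of (1.1).

The Taylor coefficients in $t$ of an approximate solution are determined by the interior equation, and they depend continuously on the data. The map from a smooth function to its Taylor coefficients at $t=0$ is onto by Borel's lemma, and hence open. So for nearby compatible data we may choose $\tilde u^a$ near $u^a$. The construction then works with the same $\tau$, and $\tilde u\to u$ in $C^\infty$ as the data converge.

**Step 4: stability and uniqueness.** Let $\tilde u$ be a $C^2$ solution of (1.5) that is close to $u$ in $C^1$. Then $\tilde u-u$ solves (4.2) with zero sources. Its coefficients are the averages of the Hessian of $L$ along the segment from $u$ to $\tilde u$, so they are $C^1$ and admissible. Proposition 4.1 and Lemma 3.1(i) give (1.8).

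Finally, let $\tilde\eta$ be any $C^2$ solution with the same data, and suppose it agrees with $\eta$ on $[0,t_0]$. On a slightly longer interval it is close to $\eta$ in $C^1$, so it is represented by such a $\tilde u$. Proposition 4.1 gives $\tilde u=u$ there. Hence $\tilde\eta=\eta$. ∎

## 6. Instability above the critical speed

Throughout this section, states are statically stable and $|k|=1$ unless stated otherwise.

### 6.1. The dispersion relation

Fix one side and omit the sign. The form $q_{k,0}$ is coercive on $\mathcal H_0=\{\phi\in H^1:\nu\cdot\phi(0)=0\}$. It defines a self-adjoint operator $A$ in $L^2(\rho\,dr)$, whose spectrum has bottom $\hat\omega^2$.

For $\omega^2\notin[\hat\omega^2,\infty)$, there is a unique $\phi_\omega\in H^1$ with $\nu\cdot\phi_\omega(0)=1$ and $q_{k,\omega}(\phi_\omega,\cdot)=0$ on $\mathcal H_0$. It satisfies
$$q_{k,\omega}(\phi_\omega,\psi)=\mathfrak N(\omega)\,\overline{\nu\cdot\psi(0)}\qquad(\psi\in H^1).$$
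This extends $\mathfrak N$ holomorphically, with $\mathfrak N(\bar\omega)=\overline{\mathfrak N(\omega)}$. The extension depends continuously on $k$ and on the state.

On $(-\hat\omega,\hat\omega)$, the function $\mathfrak N$ is an attained minimum of even, strictly concave functions. So it is even and strictly concave, and $\mathfrak N'(\omega)=-2\rho\omega\|\phi_\omega\|_{L^2}^2$. In the open box $|\omega^\pm|<\hat\omega^\pm$,

$$(\omega^+,\omega^-)\in\mathcal K(k)\iff\mathfrak N^+(\omega^+)+\mathfrak N^-(\omega^-)\ge0.\tag{6.1}$$

A mode of (1.9) is a nonzero $\varphi\in\mathcal H$ such that $\sum q^\pm_{k,c-v^\pm\cdot k}(\varphi,\psi)=0$ for all $\psi\in\mathcal H$. For non-real $c$ we must have $\nu\cdot\varphi(0)\neq0$, since $(c-v^\pm\cdot k)^2$ is not an eigenvalue of $A^\pm$. Putting $\omega=v^+\cdot k-c$, such modes correspond to the non-real zeros of
$$\Delta(\omega):=\mathfrak N^+(\omega)+\mathfrak N^-\big([\![v]\!]\cdot k-\omega\big).$$
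These zeros come in conjugate pairs.

Taking $\psi=\varphi$ gives

$$\sum_\pm q^\pm_{k,0}(\varphi,\varphi)-\sum_\pm\rho^\pm(c-v^\pm\cdot k)^2\|\varphi^\pm\|_{L^2}^2=0.\tag{6.2}$$

This is impossible for large imaginary $c$, so $\Delta$ does not vanish identically in either half-plane. By Hurwitz's theorem, the existence of a growing mode is an open condition on $k$ and the state.

The speed $c_*$ is continuous in $k$ and the state. Indeed, a small change of these alters the coercive form $\sum q^\pm_{k,0}$ and the densities by factors close to $1$.

**Lemma 6.1.** *Let $k_1$ be regular, with $[\![v]\!]\cdot k_1=c_*(k_1)$. Every sufficiently close pair of a state and a direction $k$ with $[\![v]\!]\cdot k>c_*(k)$ has a growing mode.*

*Proof.* Let $(\omega_*^+,\omega_*^-)$ realize $c_*(k_1)$, so that $0\le\omega_*^\pm\le\hat\omega^\pm$. We first show that this point lies in the open box.

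Apply (6.1) to $\theta(\omega^+_*,\omega^-_*)$ and let $\theta\uparrow1$. The limits of $\mathfrak N^\pm$ are then finite and have a nonnegative sum. By the first condition in (1.10), the coordinates cannot both lie at the edge. Suppose that $\omega_*^+=\hat\omega^+$ and $\omega_*^-<\hat\omega^-$. The second condition in (1.10) then gives
$$(\omega_*^+-\epsilon,\ \omega_*^-+2\epsilon)\in\mathcal K(k_1)$$
for small $\epsilon>0$, contradicting maximality. The other case is symmetric.

Maximality and (6.1) now give $\Delta(\omega_*^+)=0$. The function $\Delta$ is holomorphic near $\omega_*^+$ and strictly concave on the real axis. By Hurwitz's theorem, nearby pairs have a zero close to $\omega_*^+$. If $[\![v]\!]\cdot k>c_*(k)$, this zero cannot be real, by (6.1). ∎

### 6.2. Regular directions are generic

Again fix one side. The Euler–Lagrange equation of $q_{k,\hat\omega}$ is a second-order system of ordinary differential equations with constant coefficients. We call it the *threshold system*.

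For a solution $\phi$, let $\mathbf t(\phi)=(\mathsf C\nabla_k\phi)(0)\,\nu$ be its traction. For compactly supported $\psi$,

$$q^\pm_{k,\hat\omega}(\phi,\psi)=\mp\,\mathbf t(\phi)\cdot\overline{\psi(0)}.\tag{6.3}$$

If $\phi\in H^1$, this holds for all $\psi\in H^1$.

By Weyl's theorem, the essential spectrum of $A$ is contained in the spectrum of the same differential operator on the whole line. Hence the threshold system has a solution $\psi_*\ne0$ that is either an eigenfunction of $A$ or a plane wave $we^{isr}$ with $w$ and $s$ real.

**Lemma 6.2.** *Condition (1.10) holds on the given side if:*

*(i) $\mathbf t(\psi_*)\ne0$;*

*(ii) the threshold system has no solution $\phi\in H^1$ with $\nu\cdot\phi(0)=1$ and $\Pi\mathbf t(\phi)=0$.*

*For fixed $k$, both properties can be achieved by an arbitrarily small change of $\mathsf C$.*

The role of (i) is familiar from the existence theory of Rayleigh waves due to Barnett and Lothe [BL].

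*Proof.* **Step 1: (i) gives the first limit.** If $\psi_*$ is an eigenfunction, put $\psi_N=\psi_*$. Otherwise put $\psi_N=\theta(r/N)\psi_*$, with $\theta$ a real cut-off equal to $1$ near $0$. In both cases $q_{k,\hat\omega}(\psi_N,\psi_N)=O(1/N)$. For the plane wave this holds because $w$ is real, so that the terms with $\theta\theta'$ drop out.

By (6.3) and (i), adding a suitable small, compactly supported function to $\psi_N$ makes the form negative for large $N$. The resulting function has a nonzero normal trace, because $q_{k,\hat\omega}\ge0$ on $\mathcal H_0$. Hence $\lim\mathfrak N<0$.

**Step 2: (ii) gives the second limit.** Suppose $\mathfrak N'$ stays bounded as $\omega\uparrow\hat\omega$. Then $\phi_\omega$ is bounded in $L^2$. It is also bounded in $H^1$, since $\phi_\omega-\phi_0\in\mathcal H_0$ and
$$q_{k,0}(\phi_\omega-\phi_0,\phi_\omega-\phi_0)=\rho\omega^2\int\phi_\omega\cdot\overline{(\phi_\omega-\phi_0)}\,dr.$$
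A weak limit of $\phi_\omega$ contradicts (ii).

**Step 3: the perturbation.** For a real vector $\sigma\perp\nu$, put
$$\mathsf C_\sigma[H,H]=\mathsf C[H,H]+2\big((\sigma\cdot Hk)(\nu\cdot H\nu)-(\sigma\cdot H\nu)(\nu\cdot Hk)\big).$$
The added term is a minor, so it does not change the differential equation. The traction becomes
$$\mathbf t_\sigma(\phi)=\mathbf t(\phi)+i\big((\sigma\cdot\phi(0))\,\nu-(\nu\cdot\phi(0))\,\sigma\big).$$
The shear traction is unchanged when $\nu\cdot\phi(0)=0$. So $A$, $\hat\omega$ and $\psi_*$ do not depend on $\sigma$.

The affine map $\sigma\mapsto\mathbf t_\sigma(\psi_*)$ is not identically zero. Otherwise $\psi_*(0)=\mathbf t(\psi_*)=0$, and hence $\psi_*=0$. So (i) holds for an open dense set of $\sigma$.

Suppose $\psi_*$ is an eigenfunction. Then (i) implies (ii). Indeed, $\mathbf t_\sigma(\psi_*)$ is a nonzero multiple of $\nu$. For a solution $\phi$ as in (ii), formula (6.3) would give $q(\psi_*,\phi)\ne0$ and $q(\phi,\psi_*)=0$, although $q$ is Hermitian.

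Suppose $\psi_*$ is a plane wave. The characteristic polynomial of the threshold system is real, has degree $2d$, and has a real root. So the $H^1$ solutions form a space of dimension at most $d-1$. The vectors $\Pi\mathbf t(\phi)$, for such solutions with $\nu\cdot\phi(0)=1$, therefore lie in a proper complex affine subspace of $\mathbb C\otimes\nu^\perp$. Property (ii) can fail for $\mathsf C_\sigma$ only if $i\sigma$ lies in this subspace. This excludes only a closed, nowhere dense set of real $\sigma$. ∎

### 6.3. Proofs of Theorem 1.2 and Corollary 1.4

*Proof of Theorem 1.2.* (a) For fixed $\varphi$, the left side of (6.2) is a real quadratic polynomial in $c$ with negative leading coefficient. By the proof of Lemma 3.3, it is positive at some real $c$. So both of its roots are real.

(b) Since $c_*$ is even, the open set $\{k:[\![v]\!]\cdot k>c_*(k)\}$ is nonempty. It is not the whole unit sphere of $\nu^\perp$, and this sphere is connected for $d\ge3$. So the set has a boundary point $k_1$, and Lemma 6.1 applies there.

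(c) Openness was proved in Section 6.1. If (1.7) fails, connectedness gives a direction $k_1$ with $[\![v]\!]\cdot k_1=c_*(k_1)$. By Lemma 6.2, an arbitrarily small change of $\mathsf C^\pm$ makes $k_1$ regular, and static stability persists. Since $c_*$ is continuous, a small change of $v^+$ along $k_1$ restores the equality. By Lemma 6.1, a further small increase of $v^+\cdot k_1$ gives a violently unstable state. ∎

*Proof of Corollary 1.4.* Static stability is Korn's inequality for plane strain. Extending the tangential components evenly and the normal component oddly shows that $\hat\omega=c_s=\sqrt{\mu/\rho}$.

Let $c_p=\sqrt{(\lambda+2\mu)/\rho}$, $\alpha=\sqrt{1-\omega^2/c_p^2}$ and $\beta=\sqrt{1-\omega^2/c_s^2}$. The combination of the decaying pressure and shear waves with zero shear traction gives the classical formula
$$\mathfrak N(\omega)=\mu\,\frac{4\alpha\beta-(1+\beta^2)^2}{\alpha(1-\beta^2)}.$$
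Its positive zero is $c_R$. As $\omega\uparrow c_s$, we have $\mathfrak N\to-\mu/\alpha<0$ and $\mathfrak N'\to-\infty$. So all directions are regular.

The lower bound on $c_*$ follows from (6.1). The upper bound holds because the maximizer lies in the open box, as shown in the proof of Lemma 6.1. For identical materials, the convex set $\mathcal K$ is symmetric about the diagonal, so $c_*$ is attained at $(c_R,c_R)$. ∎

### 6.4. Proof of Theorem 1.3

We test the nonlinear equation against a decaying mode of the linear one.

By openness, scaling and the symmetry of the zeros of $\Delta$, problem (1.9) has a mode with $k\in\mathbb Z^{d-1}\setminus0$ and $\operatorname{Im}c<0$. Here $\mathbb T=\mathbb R/2\pi\mathbb Z$. The profile $\varphi$ of this mode decays exponentially.

Suppose that (1.11) holds. Shrink $T$ so that Lemma 3.1 applies, and let $z=u-\bar u$. Then $\|z\|_{C^1}\le C\|w\|_{H^m}^\gamma$ for small $w$.

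Where $\chi=1$, we have $\bar u=tv^\pm$, and $L$ depends only on $\partial u$. In this region the coefficients $a_0$ are constant, and
$$J^\alpha:=L^\alpha(\partial u)-L^\alpha(\partial\bar u)=a_0^{\alpha\beta}\partial_\beta z+\mathcal R^\alpha,\qquad|\mathcal R^\alpha|\le C|\partial z|^2.$$
Tangential minors with constant coefficients contribute neither to the equation nor to the boundary condition. So, by (3.2), the linear problem with coefficients $a_0$ is exactly (1.9).

Take a cut-off $\theta(y_d)$ that equals $1$ near $0$ and is supported where $\chi=1$. For large integers $N$, put
$$\phi_N=\theta(y_d)\,e^{iN(k\cdot y-ct)}\varphi(Ny_d).$$
Both $z$ and $\phi_N$ satisfy the constraint defining $\mathcal V$. Green's formula gives
$$\frac d{dt}\Big[(J^0,\phi_N)-(z,a_0^{0\beta}\partial_\beta\phi_N)\Big]=(\mathcal R^\alpha,\partial_\alpha\phi_N)-\big(z,a_0^{\alpha\beta}\partial_\alpha\partial_\beta\phi_N\big).$$

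The last term is supported where $\theta'\ne0$, so it is $O(e^{-\kappa N})$ for some $\kappa>0$. The bracket at $t=T$ is also $O(e^{-\kappa N})$, because $\operatorname{Im}c<0$. At $t=0$ we have $z=0$ and $J^0=\rho w$. Since $\|\partial\phi_N(t)\|_{L^1}\le C$, integration in time yields

$$|(\rho w,\phi_N(0))|\le C\big(\|w\|_{H^m}^{2\gamma}+e^{-\kappa N}\big).\tag{6.4}$$

Choose a real $g\in C_c^\infty(\mathbb R\setminus0;\mathbb R^d)$ with $\int\rho\,g\cdot\varphi\,dr\ne0$, and put
$$w=N^{-M}\cos(Nk\cdot y)\,g(Ny_d).$$
Then $\|w\|_{H^m}\le CN^{m-M}$, and (6.4) becomes
$$N^{-M-1}\le C\big(N^{2\gamma(m-M)}+e^{-\kappa N}\big).$$
Since $2\gamma>1$, we can fix $M>m$ with $2\gamma(M-m)>M+1$. The inequality then fails as $N\to\infty$. ∎

## Appendix A. Standard tools

**Lemma A.1** (see [Ta]). *Let $\Lambda$ be a classical first-order pseudodifferential operator on a closed manifold.*

*(i) If $\Lambda$ is scalar and $a$ is Lipschitz, then $\|[\Lambda,a]\|_{L^2\to L^2}\le C\|a\|_{\rm Lip}$ (Calderón, Coifman–Meyer).*

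*(ii) If the principal symbol is bounded by $\epsilon|k|$ over a neighbourhood of a compact set, then $\|\Lambda f\|_{L^2}\le2\epsilon\|f\|_{H^1}+C\|f\|_{L^2}$ for $f$ supported in that set.*

*(iii) If the principal symbol is scalar and imaginary, then $\Lambda$ generates a strongly continuous group on every $H^m$. For a smooth family $\Lambda(r)$ on a compact interval, the same holds on $H^m$ of the product, for integers $m\ge0$.*

**Theorem A.2** (Nash–Moser; [H, Theorems II.3.1.1 and III.1.1.1]). *Let $\mathscr N$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. Suppose that $\mathscr N'(x)$ is bijective for every $x$, and that $(x,g)\mapsto\mathscr N'(x)^{-1}g$ is continuous and tame. Then $\mathscr N$ is locally invertible, with smooth tame local inverses.*
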